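\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\C}{{\cal C}}
\newcommand{\YD}{{}_H{\cal YD}^H}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{{\rm End}}
\newcommand{\Rep}{{\rm Rep}}
\allowdisplaybreaks[2]
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}

\begin{document}
\title{Higher pseudosymmetry, pure braids\\ and nilpotent Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
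Let $H$ be a Hopf algebra with bijective antipode, of any dimension and over
any field. Panaite, Staic and Van Oystaeyen showed that $\YD$ is
pseudosymmetric, which means that the pure braid groups act through abelian
groups, exactly when $H$ is commutative and cocommutative. We replace
commutativity by an arbitrary group law. The pure braid groups act through
nilpotent groups of class at most $r$ if and only if one relation on $r+2$
strands holds, if and only if the double $D(H)$ is nilpotent of class at most
$r$. If $D(H)$ is not nilpotent, these actions have no nontrivial law in
common. For $H$ finite dimensional over $\mathbb{C}$, a common law exists
precisely when $H$ is a tensor product of semisimple Hopf algebras of prime
power dimension. We prove a parallel theorem for all rigid abelian braided
categories. It determines, on sufficiently many strands, the nilpotency class
of the pure braid images for twisted doubles of $p$-groups, about which
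Etingof, Rowell and Witherspoon had asked.
\end{abstract}

\section*{Introduction}

In a braided monoidal category $\C$, the pure braid group $P_n$ acts on every
tensor product of $n$ objects. Let $\Pi(\C)$ be the quotient of
$\bigcup_nP_n$ by the braids that always act as the identity. This group is
trivial exactly when the braiding is a symmetry, so every group law imposed on
$\Pi(\C)$ is a weak form of symmetry.

For the Yetter-Drinfeld category of a Hopf algebra $H$, two laws are well
understood. Pareigis \cite{pareigis} proved that $\YD$ is symmetric only for
$H=k$. Panaite, Staic and Van Oystaeyen \cite{psvo} introduced
{\em pseudosymmetric} braidings, and their main theorem states that $\YD$ is
pseudosymmetric if and only if $H$ is commutative and cocommutative. Panaite
and Staic \cite{psquot} then showed that pseudosymmetry amounts to the
commutativity of $\Pi(\C)$. The criterion was later carried over to
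Yetter-Drinfeld-Long bimodules, see \cite{psmore}, \cite{yanwang}. Another line
of work studies the image of $P_n$ for fixed $n$, mainly its finiteness
(\cite{erw}, \cite{green}, \cite{liruan}). In particular Etingof, Rowell and
Witherspoon proved that for the twisted double $D^\omega(G)$ of a finite
$p$-group this image is a $p$-group, and asked how its nilpotency class is
related to that of $G$ (\cite{erw}, Section 5, Question 1).

The purpose of this paper is to find all Hopf algebras for which $\Pi(\YD)$
satisfies some law. Write $t_i=\sigma_i^2$ for the squares of the Artin
generators. We call a braiding {\em $r$-pseudosymmetric} if the iterated
commutator $[t_1,t_2,\dots,t_{r+1}]$ acts trivially; for $r=0$ and $r=1$ these
are the symmetric and the pseudosymmetric braidings. Our main result
(Theorem \ref{main}) says that for any $H$ with bijective antipode the
following are equivalent: $\YD$ is $r$-pseudosymmetric; $\Pi(\YD)$ is nilpotent
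of class at most $r$; the adjoint action of the Drinfeld double $D(H)$
satisfies
\[
(\cdots((a_0\tr a_1)\tr a_2)\cdots)\tr a_r=
\eps(a_0)\,(\cdots(a_1\tr a_2)\cdots)\tr a_r .
\]
Moreover, if $\Pi(\YD)$ satisfies {\em any} nontrivial law, of length $m$, then
these conditions hold with $r=m-1$, and this bound is attained when $m$ is
prime. The cases $r=0$ and $r=1$ are the theorems of \cite{pareigis} and
\cite{psvo}. For finite dimensional $H$, the displayed identity says that
$D(H)$ is nilpotent of class at most $r$ in the usual sense of iterated Hopf
centres (\cite{gn}, \cite{cw}).

The same identity is known for quandles under the name of reductivity, and
Darn\'e \cite{darne} characterized the quandles that satisfy it by the action
of the lower central series of the welded pure braid groups. Also, the idea
that one local move should control a whole term of the lower central series of
$P_n$ is familiar from Habiro's claspers \cite{habiro}. That calculus bends
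strands, which is not possible in $\YD$ when the modules are infinite
dimensional. We use instead an {\em exchange property}, which reduces
commutation along two shared strands to commutation along one, together with an
argument inside the braid groups.

When duals do exist there is a shorter route, and it applies to every rigid
abelian braided category (Theorem \ref{rigid}). For a nondegenerate braided
fusion category $\C$ it shows that the class of $\Pi(\C)$ equals the nilpotency
class of $\C$ defined by Gelaki and Nikshych \cite{gn}. The last section
contains two applications over an algebraically closed field of characteristic
zero. For finite dimensional $H$, the group $\Pi(\YD)$ satisfies a nontrivial
law if and only if $H$ is a tensor product of semisimple Hopf algebras of prime
power dimension. For a $p$-group $G$ of class $r$ and $n>2r$, the possible
classes of the image of $P_n$ for $D^\omega(G)$ are exactly $r,r+1,\dots,2r$.

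\section{Preliminaries}

We work over a field $k$ and treat monoidal categories as strict. Throughout,
$H$ is a Hopf algebra with bijective antipode $S$, and
$\Delta(h)=h_1\ot h_2$. General references are \cite{k} and \cite{m}.

In a group we put $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and
$[x_1,\dots,x_n]=[[x_1,\dots,x_{n-1}],x_n]$. The lower central series is
$\gamma_1G=G$, $\gamma_{j+1}G=[\gamma_jG,G]$. A {\bf law} of $G$ is an element
of a free group all of whose values in $G$ are trivial; its length is that of
the reduced word.

Let $B_n$ be the braid group on the generators $\sigma_1,\dots,\sigma_{n-1}$
and $P_n$ the pure braid group. Put $B_\infty=\bigcup B_n$,
$P_\infty=\bigcup P_n$ and $t_i=\sigma_i^2$. We use the following classical
facts. The group $P_n$ is generated by the elements
$a_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})t_i(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}$,
$1\le i<j\le n$. The kernel $F_{n+1}$ of the map $P_{n+1}\to P_n$ deleting the
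last strand is free on $a_{1,n+1},\dots,a_{n,n+1}$. It is normalized by $B_n$,
and these generators are $B_n$-conjugates of $a_{n,n+1}=t_n$. We have
$P_{n+1}=F_{n+1}\rtimes P_n$, with $P_n$ acting trivially on the abelianization
of $F_{n+1}$. The full twist $z_n$ is central in $B_n$, and
$z_{n+1}=z_na_{1,n+1}\cdots a_{n,n+1}$. The shift $\sigma_i\mapsto\sigma_{i+1}$
is denoted by $v\mapsto v^+$; for
$v\in\langle\sigma_m,\dots,\sigma_{N-1}\rangle$ it is given by
\begin{equation}\label{shift}
v^+=(\sigma_m^{-1}\sigma_{m+1}^{-1}\cdots\sigma_N^{-1})\,v\,
(\sigma_m^{-1}\sigma_{m+1}^{-1}\cdots\sigma_N^{-1})^{-1}.
\end{equation}

Let $\C$ be a monoidal category with braiding $c$. A braid whose strands are
labelled by objects of $\C$ defines a morphism, denoted by the same letter, and
products of braids correspond to composites.

\begin{definition}
We denote by $K$ the set of pure braids that act as the identity for every
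labelling, and put $\Pi(\C)=P_\infty/K$. Congruence modulo $K$ is written
$\equiv$.
\end{definition}

The subgroup $K$ is normal in $B_\infty$, hence stable under the shift. It is
also stable under deleting a strand, since that strand may be labelled by the
unit object.

An object of $\YD$ is a left $H$-module and right $H$-comodule $Y$ with
\begin{equation}\label{yd}
h_1y_{(0)}\ot h_2y_{(1)}=(h_2y)_{(0)}\ot(h_2y)_{(1)}h_1 .
\end{equation}
On $X\ot Y$ the action is diagonal and the coaction is
$x\ot y\mapsto x_{(0)}\ot y_{(0)}\ot y_{(1)}x_{(1)}$. The braiding $c_{X,Y}$ is
the operator $R$ followed by the flip, where
\[
R(x\ot y)=y_{(1)}x\ot y_{(0)},\qquad
R^{-1}(x\ot y)=S(y_{(1)})x\ot y_{(0)} .
\]
As in \cite{psvo}, two structures on $H$ serve as test objects. The object
$H_{reg}$ has the regular action and the coaction
$h\mapsto h_2\ot h_3S^{-1}(h_1)$. The object $H_{ad}$ has the coaction $\Delta$
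and the {\bf adjoint action} $h\tr g=h_2gS^{-1}(h_1)$.

We need the Drinfeld double when $H$ is infinite dimensional. Let ${\cal V}$ be
the category whose objects are the spaces $U^*\ot V$, for given vector spaces
$U$ and $V$. A morphism $U^*\ot V\to U'^*\ot V'$ is a linear map which, for
each $v\in V$, sends $U^*\ot v$ weak-$*$ continuously into $U'^*\ot V'_0$ for
some finite dimensional $V_0'\subseteq V'$. With the tensor product
$(U\ot U')^*\ot(V\ot V')$ this is a symmetric monoidal category containing the
vector spaces (it is a full subcategory of the ind-completion of the linearly
compact spaces). By density, morphisms are determined by their values on
elementary tensors, and Sweedler notation can be used as usual.

The dual $H^*$ is a Hopf algebra in ${\cal V}$, with
$(ff')(h)=f(h_1)f'(h_2)$ and $f_1(g)f_2(h)=f(hg)$, and the evaluation
$H^*\ot H\to k$ is a morphism. The construction of the double of a pairing
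(\cite{m}, Chapter 7) uses only the structure maps, the pairing and the flip.
It therefore gives a Hopf algebra $D(H)=H^*\ot H$ in ${\cal V}$, with bijective
antipode. It contains $H^*$ and $H$ as Hopf subalgebras, we have
$D(H)=H^*H=HH^*$, and
\begin{equation}\label{cross}
f_1(h_1)\,f_2h_2=f_2(h_2)\,h_1f_1,\qquad f\in H^*,\ h\in H .
\end{equation}
In particular $D(H)$ is an ordinary augmented algebra, which acts on itself by
$a\tr b=a_2bS^{-1}(a_1)$. For $\dim H<\infty$ it is the usual double.

Every $Y\in\YD$ is a $D(H)$-module, with $fy=f(y_{(1)})y_{(0)}$. The module
$H_{reg}\ot H_{ad}$ is faithful, because
$(id\ot\eps)(hf\cdot(1\ot g))=f(g)h$.

\section{Higher pseudosymmetric braidings and group laws}

In this section $\C$ is any braided monoidal category. For $j,n\geq1$ we put
\[
d_j=[t_1,\dots,t_j],\qquad w_j=t_1^{\,t_2\cdots t_j},\qquad
v_{n,1}=t_n,\qquad v_{n,j+1}=t_n\,v_{n+1,j}\,t_n^{-1},
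\]
and $w_0=1$. Since $w_{j-1}$ commutes with $t_{j+1}$, induction gives
\begin{equation}\label{dw}
d_j=w_{j-1}^{-1}w_j .
\end{equation}

\begin{definition}
Let $r\geq0$. We call $\C$ {\bf $r$-pseudosymmetric} if $d_{r+1}\equiv1$.
\end{definition}

For $r=0$ this is symmetry. For $r=1$ it says that the double braiding is a
strong twine, which is pseudosymmetry by \cite{psvo}, Theorem 3.6. For
$r\geq1$ the braid $d_{r+1}=[w_r,t_{r+1}]$ is conjugate to $[t_1,v_{2,r}]$, so
\begin{equation}\label{dv}
\C\mbox{ is $r$-pseudosymmetric}\iff[t_1,v_{2,r}]\equiv1 .
\end{equation}

The substitution in the next proof is modelled on the classical argument
showing that the unitriangular groups have no common law.

\begin{theorem}\label{law}
If $\Pi(\C)$ satisfies a law of length $m\geq1$, then $\C$ is
$(m-1)$-pseudosymmetric.
\end{theorem}
\begin{proof}
The case $m=1$ is clear. Let $m\geq2$ and let $x_1^{e_1}\cdots x_m^{e_m}$ be
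the reduced word, where $e_i=\pm1$ and the letters $x_i$ need not be distinct.
Note that $x_i=x_{i+1}$ implies $e_i=e_{i+1}$. For each letter $x$ let $g_x$ be
the product of the $t_i^{e_i}$ with $x_i=x$, ordered in such a way that
$t_{i+1}$ stands to the left of $t_i$ in $g_x^{e_i}$ whenever $x_i=x_{i+1}=x$.
Such an order exists, since only consecutive indices are compared, each pair
once. As $t_i$ and $t_l$ commute for $|i-l|\geq2$, we can write
\[
g_{x_i}^{e_i}=b_it_ia_i,\qquad b_i\in\langle t_l:i<l\le m\rangle,\quad
a_i\in\langle t_l:l<i\rangle .
\]
For $i<l$, the element $a_i$ commutes with $b_l$ and $t_l$, and $b_l$ commutes
with $t_i$. The law therefore gives
$(b_1\cdots b_m)(t_1\cdots t_m)(a_1\cdots a_m)\equiv1$. With
$s=t_2\cdots t_{m-1}$, this means that
\[
t_1st_m\equiv ba\quad\mbox{for some }\ b\in\langle t_2,\dots,t_m\rangle,\
a\in\langle t_1,\dots,t_{m-1}\rangle .
\]
Let $\phi$ and $\psi$ be the endomorphisms of $P_{m+1}$ which replace the
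first, respectively the last, strand by a straight one. They preserve $K$, kill
$t_1$, respectively $t_m$, and fix the other $t_i$. Applying $\phi$, $\psi$ and
$\psi\phi$ we get $st_m\equiv b\phi(a)$, $t_1s\equiv\psi(b)a$ and
$s\equiv\psi(b)\phi(a)$. Hence
\[
t_1st_m\equiv b\phi(a)\cdot(\psi(b)\phi(a))^{-1}\cdot\psi(b)a
\equiv st_ms^{-1}t_1s .
\]
Thus $t_1$ commutes modulo $K$ with $st_ms^{-1}=v_{2,m-1}$, and (\ref{dv})
applies.
\end{proof}

To pass from the single braid $d_{r+1}$ to all of $\gamma_{r+1}P_\infty$ we
introduce a condition on $\C$.

\begin{definition}
We say that $\C$ has the {\bf exchange property} if, for $n\geq1$,
$u\in P_{n+1}$, every pure braid $v\in\langle\sigma_i:i\geq n\rangle$ and
$\sigma=\sigma_n^{\pm1}$,
\begin{equation}\label{exch}
[u^\sigma,v^+]\equiv1\ \mbox{ and }\ [u,(v^\sigma)^+]\equiv1
\quad\Longrightarrow\quad[u,v]\equiv1 .
\end{equation}
\end{definition}

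Here $u$ and $v$ share two strands, while the braids in each hypothesis share
only one. It is enough to verify (\ref{exch}) for one of the two signs, as one
sees by replacing $(u,v)$ with $(u^\sigma,v^\sigma)$.

We define subgroups $L_n\subseteq P_n$ by $L_2=P_2$ and
$L_{n+1}=[L_n,F_{n+1}]$.

\begin{lemma}\label{normal}
$L_n$ is normal in $B_n$ for all $n\geq2$.
\end{lemma}
\begin{proof}
This is clear for $n=2$. Since $P_3=F_3\times\langle t_1a_{13}a_{23}\rangle$,
we have $L_3=[\langle a_{13}a_{23}\rangle,F_3]=[F_3,F_3]=[P_3,P_3]$, which is
normal in $B_3$.

Let $n\geq2$ and assume that $L_{n+1}$ is normal in $B_{n+1}$. Put $L=L_{n+2}$,
$F=F_{n+2}$, $\sigma=\sigma_{n+1}$ and $t=\sigma^2$. The group $L$ is
normalized by $B_{n+1}$ and by $F$, hence by $P_{n+2}$. So it suffices to prove
$L^\sigma\subseteq L$. The group $F'=F^\sigma$ is normal in $P_{n+2}$ and is
the free product of $F_{n+1}$ and $\langle t\rangle$. The intersection
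$Q=F\cap F'$ is the kernel of the retraction $F'\to F_{n+1}$ killing $t$. Thus
$F'=F_{n+1}Q$, and $Q$ is generated by the $t^g$ with $g\in F_{n+1}$.

Let $u\in L_n$ and $g\in F_{n+1}$. Then $u$ commutes with $t$, and
$[u,g^{-1}]\in L_{n+1}$ commutes with $t$ modulo $L$. So $u^{g^{-1}}$ commutes
with $t$ modulo $L$, that is, $[u,t^g]\in L$. This shows
$[L_n,Q]\subseteq L$, and consequently $[L_n,F']\subseteq L_{n+1}L$. We obtain
\[
[[L_n,F'],F]\subseteq L,\qquad[[F',F],L_n]\subseteq[Q,L_n]\subseteq L .
\]
By the three subgroups lemma, $[[L_n,F],F']\subseteq L$. Finally $\sigma$
centralizes $L_n$ and $F_{n+1}^\sigma\subseteq F^t=F$, so
$L^\sigma=[[L_n,F_{n+1}^\sigma],F']\subseteq L$.
\end{proof}

\begin{lemma}\label{descent}
If $\C$ has the exchange property and is $r$-pseudosymmetric, then
$L_{r+2}\subseteq K$.
\end{lemma}
\begin{proof}
We may assume $r\geq1$. Let $A(n,j)$ be the assertion that $L_n$ commutes with
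$v_{n,j}$ modulo $K$. Shifting (\ref{dv}) gives $[t_{n-1},v_{n,r}]\equiv1$ for
$n\geq2$. Since $B_{n-1}$ centralizes $v_{n,r}$ and
$P_n\subseteq\langle B_{n-1},t_{n-1}\rangle$, the assertion $A(n,r)$ holds for
all $n\geq2$. We claim that, for $n,j\geq2$,
\[
A(n,j)\mbox{ and }A(n+1,j)\quad\Longrightarrow\quad A(n+1,j-1).
\]
Put $v'=v_{n+1,j-1}$ and $v=v_{n,j}=t_nv't_n^{-1}$. The subgroup
$C=\{u\in L_{n+1}:[u,v']\equiv1\}$ is normalized by $B_n$. Let $u\in C$. By
Lemma \ref{normal} and $A(n+1,j)$, the braid $u^{\sigma_n}$ commutes with
$v^+=v_{n+1,j}$ modulo $K$. By (\ref{shift}), for large $N$,
\[
(v^{\sigma_n})^+=\sigma_{n+1}(v')^+\sigma_{n+1}^{-1}=\beta v'\beta^{-1},
\qquad\beta=\sigma_{n+2}^{-1}\cdots\sigma_N^{-1}.
\]
As $u$ commutes with $\beta$, we also have $[u,(v^{\sigma_n})^+]\equiv1$. The
exchange property gives $[u,v]\equiv1$, which means $u^{t_n}\in C$.

Writing $y_i=a_{i,n+1}$, we deduce $C^{y_i}\subseteq C$ for all $i$. The
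product $y_1\cdots y_n=z_n^{-1}z_{n+1}$ normalizes $C$, so
\[
C\supseteq C^{y_n}\supseteq C^{y_{n-1}y_n}\supseteq\dots\supseteq
C^{y_1\cdots y_n}=C .
\]
Hence $t_n=y_n$ normalizes $C$, and $C$ is normal in $P_{n+1}$. For $u\in L_n$,
the braid $u$ commutes with $v'$, and $u^{t_n}$ does so modulo $K$ by $A(n,j)$.
Thus $[u,t_n]\in C$. Conjugating by $B_n$ we get $[u,y_i]\in C$ for all
$u\in L_n$ and all $i$. So $C=L_{n+1}$, and the claim is proved.

By descending induction on $j$, the assertion $A(n,j)$ holds for
$1\le j\le r$ and $n\geq r+2-j$. In particular $L_{r+1}$ commutes modulo $K$
with $t_{r+1}$, hence with its $B_{r+1}$-conjugates, hence with $F_{r+2}$.
\end{proof}

Let $Z_0=K$ and $Z_{j+1}=\{u\in P_\infty:[u,P_\infty]\subseteq Z_j\}$. These
subgroups are normal in $B_\infty$.

\begin{lemma}\label{centre}
Assume that $\C$ has the exchange property. If $n\geq2$, $u\in P_n$ and
$[u,F_{n+1}]\subseteq Z_j$, then $u\in Z_{j+1}$.
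\end{lemma}
\begin{proof}
A generator $a_{il}$ with $i>n$ commutes with $u$. If $i\le n<l$, it is
conjugate to $a_{i,n+1}$ by a braid commuting with $u$. So we only have to show
that $[u,g]\in Z_j$ for $g\in P_n$. We use induction on $j$.

Let $j=0$. All $B_n$-conjugates of $u$ commute with $t_n$ modulo $K$. Apply
(\ref{exch}) to such a conjugate, with $\sigma=\sigma_{n-1}$ and
$v=v^\sigma=t_{n-1}$. It shows that all these conjugates commute with $t_{n-1}$
modulo $K$. As the $B_n$-conjugates of $t_{n-1}$ generate $P_n$, we get
$[u,P_n]\subseteq K$.

Let $j\geq1$ and compute modulo $Z_{j-1}$. For $x\in F_{n+1}$ we have
$x^u=x\chi(x)$ with $\chi(x)$ central. Then $\chi$ is a homomorphism to an
abelian group, so $\chi(x^g)=\chi(x)$ for $g\in P_n$. It follows that
$x^{ug}=x^g\chi(x)=x^{gu}$. Hence $[[u,g],F_{n+1}]\subseteq Z_{j-1}$, and
$[u,g]\in Z_j$ by the induction hypothesis.
\end{proof}

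\begin{theorem}\label{onerel}
If $\C$ has the exchange property, then for every $r\geq0$
\begin{equation}\label{star}
\C\mbox{ is $r$-pseudosymmetric}\iff\gamma_{r+1}\Pi(\C)=1 .
\end{equation}
\end{theorem}
\begin{proof}
One implication holds because $d_{r+1}\in\gamma_{r+1}P_\infty$. For the other,
Lemma \ref{descent} gives $L_{r+2}\subseteq Z_0$, and then Lemma \ref{centre}
gives $L_{r+2-j}\subseteq Z_j$ for $0\le j\le r$. So $t_1\in Z_r$. The normal
closure of $t_1$ in $B_\infty$ is $P_\infty$, whence $Z_r=P_\infty$.
\end{proof}

An {\bf outer commutator word} of weight $m$ is a commutator of $m$ distinct
letters, each used once, with any bracketing.

\begin{corollary}\label{dich}
Assume that (\ref{star}) holds for all $r\geq0$.\\
(i) If $\Pi(\C)$ satisfies a law of length $m\geq1$, it is nilpotent of class
less than $m$.\\
(ii) An outer commutator word of weight $m$ is a law of $\Pi(\C)$ if and only
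if $\Pi(\C)$ is nilpotent of class less than $m$.\\
(iii) If $\Pi(\C)$ has class $r$, its derived length is
$\lceil\log_2(r+1)\rceil$, and the image of $P_n$ has class $r$ for every
$n>r$.
\end{corollary}
\begin{proof}
Part (i) follows from Theorem \ref{law}. For (ii), let $\tau_i$ be the class of
$t_i$ in the Lie ring $\bigoplus_j\gamma_jP_\infty/\gamma_{j+1}P_\infty$. We
have $[\tau_i,\tau_l]=0$ for $|i-l|\geq2$, and $[x,[y,z]]=[[x,y],z]$ whenever
$[x,z]=0$. By induction on $m$, all bracketings of $\tau_1,\dots,\tau_m$, taken
in this order, are equal. So if the word is a law, then
$d_m\in K\gamma_{m+1}P_\infty$. By (i), $\Pi(\C)$ has some finite class $r$. If
$r\geq m$, then $d_r\in K\gamma_{r+1}P_\infty=K$, contradicting (\ref{star}).
The converse is clear. For (iii), note that derived length at most $s$ is
expressed by an outer commutator word of weight $2^s$, and that for $r\geq1$
the braid $d_r\in\gamma_rP_{r+1}$ is not in $K$.
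\end{proof}

\section{Yetter-Drinfeld categories and nilpotent doubles}

We give $\End_k(Y)$ the topology of pointwise convergence, $Y$ being discrete.
The {\bf $Y$-slices} of $v\in\End_k(Y\ot Z)$ are the operators
\[
v_{z,\zeta}(y)=(id\ot\zeta)(v(y\ot z)),\qquad z\in Z,\ \zeta\in Z^*,
\]
and the $Z$-slices are defined similarly. We use two facts from linear algebra.

(a) For $u\in\End_k(X\ot Y)$, the operators $b$ such that $id_X\ot b$ commutes
with $u$ form a closed subalgebra of $\End_k(Y)$. It contains all $Y$-slices of
$v$ if and only if $u\ot id_Z$ commutes with $id_X\ot v$.

(b) If the $Y_i$-slices of $q\in\End_k(Y_1\ot Y_2)$ lie in a subspace
${\cal B}_i$, for $i=1,2$, then $q$ lies in the closure of
${\cal B}_1\ot{\cal B}_2$. Indeed, for finite dimensional $U_i\subseteq Y_i$,
the restriction of $q$ to $U_1\ot U_2$ is an element of
${\rm Hom}(U_1,Y_1)\ot{\rm Hom}(U_2,Y_2)$, and the hypothesis places it in
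${\cal B}_1|_{U_1}\ot{\cal B}_2|_{U_2}$.

For $Y\in\YD$, $b\in\End_k(Y)$, $h\in H$ and $f\in H^*$, define operators on $Y$
by
\[
(b\tl h)(y)=S(h_1)\,b(h_2y),\qquad
b^f(y)=f\big(b(y_{(0)})_{(1)}S(y_{(1)})\big)\,b(y_{(0)})_{(0)} .
\]

\begin{lemma}\label{stable}
If $v$ is an endomorphism of $Y\ot Z$ in $\YD$, the span of its $Y$-slices is
stable under $b\mapsto b\tl h$ and $b\mapsto b^f$. So is the closure of this
span.
\end{lemma}
\begin{proof}
Since $hy\ot z=h_1\cdot(y\ot S(h_2)z)$ and $v$ is $H$-linear, we have
$v_{z,\zeta}\tl h=v_{S(h_2)z,\,\zeta(h_1-)}$. Next put
$\zeta_h(z)=\zeta(z_{(0)})f(S(z_{(1)})h)$, and write
$v(y_{(0)}\ot z)=p\ot q$, summation understood. Then
\begin{align*}
(v_{z,\zeta})^f(y)
&=\zeta(q_{(0)})\,f\big(S(q_{(1)})\,q_{(2)}p_{(1)}\,S(y_{(1)})\big)\,p_{(0)}\\
&=(id\ot\zeta_{z_{(1)}y_{(1)}S(y_{(2)})})(v(y_{(0)}\ot z_{(0)}))
=v_{z_{(0)},\,\zeta_{z_{(1)}}}(y),
\end{align*}
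where the second equality is the colinearity of $v$. The last assertion holds
because both operations are continuous.
\end{proof}

\begin{proposition}\label{ydexch}
The category $\YD$ has the exchange property.
\end{proposition}
\begin{proof}
We take $\sigma=\sigma_n^{-1}$. Fix a labelling, so that $u$ acts on
$X\ot Y_1\ot Y_2$ and $v$ on $Y_1\ot Y_2\ot Z$. Then $u^\sigma$ acts on
$X\ot Y_2\ot Y_1$ and $v^\sigma$ on $Y_2\ot Y_1\ot Z$, and they are obtained
from $u$ and $v$ by transport along $c_{Y_1,Y_2}$. Let ${\cal B}_1$ be the
closed span of the $Y_1$-slices of $v$, and ${\cal B}_2$ that of the
$Y_2$-slices of $v^\sigma$. Let ${\cal A}$ be the closed algebra of all
$q\in\End_k(Y_1\ot Y_2)$ such that $id_X\ot q$ commutes with $u$.

Apply the two hypotheses of (\ref{exch}) on $X\ot Y_2\ot Y_1\ot Y_2\ot Z$ and
on $X\ot Y_1\ot Y_2\ot Y_1\ot Z$ respectively. By (a), they give
$R^{-1}(b_1\ot id)R\in{\cal A}$ and $id\ot b_2\in{\cal A}$ for
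$b_i\in{\cal B}_i$. We must show that every $(Y_1\ot Y_2)$-slice $s$ of $v$
lies in ${\cal A}$.

Let $\tl$ act on $\End_k(Y_1\ot Y_2)$ through the first factor only, so that
$q\tl h=(S(h_1)\ot id)q(h_2\ot id)$. Define a continuous linear map $\Psi$ of
this space to itself by
\[
\Psi(q)(x\ot y)=(q\tl y_{(1)})(x\ot y_{(0)}),\qquad x\in Y_1,\ y\in Y_2 .
\]
Then $\Psi(b_1\ot b_2)=(id\ot b_2)R^{-1}(b_1\ot id)R$ lies in ${\cal A}$ for
$b_i\in{\cal B}_i$. Also $s=\Psi(q)$, where
\[
q(x\ot y)=(s\tl S(y_{(1)}))(x\ot y_{(0)}).
\]
By (b) it remains to check that the $Y_i$-slices of this $q$ lie in
${\cal B}_i$. For $i=1$ this follows from the last formula and Lemma
\ref{stable}. For $i=2$ put $s'=RsR^{-1}$, whose $Y_2$-slices lie in
${\cal B}_2$. We have
\begin{align*}
q(x\ot y)&=(S^2(y_{(2)})\ot id)\,s(S(y_{(1)})x\ot y_{(0)})\\
&=(S^2(y_{(1)})\ot id)\,R^{-1}s'(x\ot y_{(0)}).
\end{align*}
Fix $x\in Y_1$, $\xi\in Y_1^*$ and a basis $(e_\alpha)$ of $Y_1$. Write
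$s'(x\ot y)=\sum_\alpha e_\alpha\ot b_\alpha(y)$, with
$b_\alpha\in{\cal B}_2$, and put $f_\alpha(h)=\xi(S(h)e_\alpha)$. The formula
above becomes
\[
(\xi\ot id)(q(x\ot y))=\sum_\alpha b_\alpha^{f_\alpha}(y).
\]
For each $y$ only finitely many terms are nonzero. By Lemma \ref{stable}, this
slice lies in the closed space ${\cal B}_2$.
\end{proof}

For elements of $D(H)$ we write $\langle a\rangle=a$ and
$\langle a^0,\dots,a^j\rangle=\langle a^0,\dots,a^{j-1}\rangle\tr a^j$. The
empty bracket is $1$. Upper indices are used to avoid a clash with Sweedler
notation.

\begin{definition}
We say that $D(H)$ is {\bf nilpotent of class at most $r$} if
\begin{equation}\label{nil}
\langle a^0,a^1,\dots,a^r\rangle=\eps(a^0)\langle a^1,\dots,a^r\rangle
\quad\mbox{for all }a^0,\dots,a^r\in D(H).
\end{equation}
\end{definition}

Proposition \ref{series} will justify the terminology. We can now prove the
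main result.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra with bijective antipode and let $r\geq0$. The
following are equivalent:\\
(i) $\YD$ is $r$-pseudosymmetric;\\
(ii) $\Pi(\YD)$ is nilpotent of class at most $r$;\\
(iii) $D(H)$ is nilpotent of class at most $r$.\\
If $\Pi(\YD)$ satisfies a law of length $m\geq1$, or an outer commutator law of
weight $m$, then these conditions hold for $r=m-1$. In particular, $\Pi(\YD)$
satisfies a nontrivial law if and only if $D(H)$ is nilpotent.
\end{theorem}
\begin{proof}
By Proposition \ref{ydexch}, Theorem \ref{onerel} and Corollary \ref{dich}, only
the equivalence of (i) and (iii) remains. Put $D=D(H)$ and let ${\cal E}$ be the
braided category of Yetter-Drinfeld modules over $D$ in ${\cal V}$. To verify
(\ref{yd}) for an object of ${\cal E}$, it suffices to do so for elements of $H$
and of $H^*$.

{\em Step 1: two families of objects of ${\cal E}$.} Let $Y\in\YD$. With its
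$D$-action and its coaction $Y\to Y\ot H\subseteq Y\ot D$, it is an object of
${\cal E}$. Indeed, for $f\in H^*$ condition (\ref{yd}) reads
\[
y_{(0)}\ot f_1(y_{(1)})f_2y_{(2)}=y_{(0)}\ot f_2(y_{(2)})y_{(1)}f_1,
\]
which follows from (\ref{cross}). This embeds $\YD$ in ${\cal E}$, preserving
tensor products and braidings.

On $Y^*$ define an action of $D$, and a coaction with values in
$H^*\subseteq D$, by
\[
(a\eta)(y)=\eta(S^{-1}(a)y),\qquad\eta_{(0)}(y)\,\eta_{(1)}(h)=\eta(hy).
\]
These are given by transposes of linear maps, so they are morphisms in
${\cal V}$. Condition (\ref{yd}) for an element of $H$, and for an element
$f\in H^*$ after evaluation at $y\ot h$, reduces respectively to the identities
\begin{align*}
f_1(S^{-1}(h_1))\,h_2f_2&=f_2(S^{-1}(h_2))\,f_1h_1,\\
f_2(h_1)\,h_2S^{-1}(f_1)&=f_1(h_2)\,S^{-1}(f_2)h_1
\end{align*}
in $D$. The first is obtained by convolving (\ref{cross}) on both sides with the
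inverse pairing $f\ot h\mapsto f(S^{-1}(h))$. The second is obtained by applying
(\ref{cross}) to the middle factor of $f_1\ot f_2\ot f_3$, and multiplying by
$S^{-1}(f_3)$ on the left and by $S^{-1}(f_1)$ on the right. So
$Y^*\in{\cal E}$. For $X\in\YD$ we have
\begin{equation}\label{mutual}
c_{X,Y^*}(x\ot\eta)=\eta(x_{(1)}-)\ot x_{(0)}
=S(x_{(1)})\eta\ot x_{(0)}=c_{Y^*,X}^{-1}(x\ot\eta).
\end{equation}

The evaluation $ev:Y\ot Y^*\to k$ is $D$-linear. Composing the coaction of
$Y\ot Y^*$ with $ev\ot id_D$ therefore gives a morphism in ${\cal E}$, a form of
the Drinfeld map:
\[
\Phi_Y:Y\ot Y^*\to D_{ad},\qquad
\Phi_Y(y\ot\eta)=\eta(-\,y_{(0)})\,y_{(1)},\qquad\eps\circ\Phi_Y=ev .
\]
For $Y=H_{reg}\ot H_{ad}$ it sends $(1\ot h)\ot(f\ot\eps)$ to $fh$, so it is a
split epimorphism in ${\cal V}$.

{\em Step 2: the identity (\ref{nil}) in terms of braids.} Put $n=r+1$. For
$X\in\YD$ consider $E=id_X\ot\eps^{\ot n}:X\ot D_{ad}^{\ot n}\to X$. For any
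$M\in{\cal E}$, the definition of the braiding gives
\[
(id_M\ot\eps)\,c_{D_{ad},M}\,c_{M,D_{ad}}(z\ot a)=az .
\]
In particular $Et_i=E$ for $i\geq2$, so $Ew_j=Et_1\cdots t_j$. Using the last
display repeatedly, starting from the rightmost factor, we find
\begin{align*}
Ew_n(x\ot a^r\ot\dots\ot a^0)&=\langle a^0,\dots,a^r\rangle x,\\
Ew_{n-1}(x\ot a^r\ot\dots\ot a^0)&=\eps(a^0)\langle a^1,\dots,a^r\rangle x .
\end{align*}
Since $\YD$ contains a faithful $D$-module, (iii) holds if and only if
$Ew_n=Ew_{n-1}$ for all $X$. Compose with
$id_X\ot\Phi_{Y_1}\ot\dots\ot\Phi_{Y_n}$. By naturality and Step 1, (iii) is
equivalent to
\begin{equation}\label{closed}
E'w_n=E'w_{n-1}\quad\mbox{on }\
X\ot(Y_1\ot Y_1^*)\ot\dots\ot(Y_n\ot Y_n^*)
\end{equation}
for all $X,Y_1,\dots,Y_n\in\YD$, where $E'=id_X\ot ev^{\ot n}$.

{\em Step 3: removing the duals.} Put ${\bf Y}=Y_1\ot\dots\ot Y_n$, so that
${\bf Y}^*=Y_1^*\ot\dots\ot Y_n^*$ in ${\cal V}$. Let $\theta$ be the
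isomorphism from $X\ot{\bf Y}\ot{\bf Y}^*$ to the object in (\ref{closed}) which
moves $Y_l$ past $Y_1^*,\dots,Y_{l-1}^*$ by the braiding, successively for
$l=n,\dots,2$. By (\ref{mutual}), any crossing of a starred strand with an
unstarred one may be reversed. Hence $\theta^{-1}w_j\theta$ is the tensor
product of $w_j$ acting on $X\ot{\bf Y}$ and $w_j$ acting on $k\ot{\bf Y}^*$.
The second factor is the identity, because $w_j$ becomes trivial when its first
strand is deleted. By (\ref{mutual}) and induction on $n$, we also have
\[
E'\theta(x\ot{\bf y}\ot\eta)=\eta(\Omega_n\cdots\Omega_2\,{\bf y})\,x,
\qquad\Omega_l=R_{l-1,l}\cdots R_{1,l},
\]
where $R_{i,l}$ is $R$ acting on the factors $Y_i$ and $Y_l$. The $\Omega_l$ are
invertible and $\eta\in{\bf Y}^*$ is arbitrary. So (\ref{closed}) holds if and
only if $w_n=w_{n-1}$ on $X\ot{\bf Y}$. By (\ref{dw}), the validity of this for
all labels is (i).
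\end{proof}

\begin{remark}{\em
For $r=0$, condition (\ref{nil}) says that $D(H)=k$, and we recover
\cite{pareigis}. For $r=1$ it says that the adjoint action is trivial. Since
$ab=(a_2\tr b)a_1$, this means that $D(H)$ is commutative, which happens exactly
when $H$ and $H^*$ are. This is \cite{psvo}, Theorem 3.7.}
\end{remark}

\begin{example}\label{groups}{\em
Let $G$ be any group and $H=kG$. Then $\Pi(\YD)$ is nilpotent of class at most
$r$ if and only if $G$ is. Indeed, suppose that (\ref{nil}) holds for elements
of $G$, with $r\geq1$. Then it holds with $r-1$ in the quotient of $G$ by its
centre, so $G$ has class at most $r$ by induction.

Conversely, $D(H)=k^G\rtimes G$, and for $f,f'\in k^G$ and $g\in G$ we have
$f\tr(gf')=gf'f_g$, where $f_g(x)=f(gxg^{-1}x^{-1})$. Let $\zeta_jG$ be the
upper central series, and recall that $[\zeta_jG,\gamma_jG]=1$. Let $I_j$ be the
kernel of $D(H)\to k^{\gamma_{j+1}G}\rtimes(G/\zeta_jG)$. The adjoint action
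descends to this quotient. There $\zeta_{j+1}G$ acts trivially, and $f$ acts
through its restriction to $\gamma_{j+2}G$. So $I_{j+1}\tr D(H)\subseteq I_j$.
If $G$ has class at most $r$, then $I_r=\ker\eps$ and $I_0=0$, which gives
(\ref{nil}).}
\end{example}

\begin{example}{\em
The bound $m-1$ for laws of length $m$ is attained for every prime $m=p$. Let
$G$ be the group of unitriangular $p\times p$ matrices over $\mathbb{F}_p$,
which has class $p-1$ and exponent $p$, and let $H=kG$. If $x$ and $y$ are
homogeneous of degrees $g$ and $h$, then
$t_1^j(x\ot y)=(hg)^jg^{-j}x\ot(hg)^jh^{-j}y$, so $t_1^p\equiv1$. Thus
$\Pi(\YD)$ has class exactly $p-1$ and is generated by elements of order $p$. By
P. Hall's theorem on groups of class less than $p$, it satisfies the law $x^p$.}
\end{example}

\begin{remark}{\em
It is essential that the law be the same for all $n$, even when
$\dim H<\infty$. Let $H$ be the restricted enveloping algebra of
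$\mathfrak{sl}_2$ in characteristic $p>2$. As $H$ is cocommutative and $H^*$ is
local, the augmentation ideal of $H^*$ generates a nilpotent ideal $J$ of
$D(H)$. The $R$-matrix is congruent to $1$ modulo $D(H)\ot J$, so every $P_n$
acts through a nilpotent group. On the other hand, (\ref{nil}) applied to
primitive elements would make $\mathfrak{sl}_2$ a nilpotent Lie algebra. So
$\Pi(\YD)$ satisfies no nontrivial law.}
\end{remark}

\section{Rigid categories and adjoint subcategories}

In this section $\C$ is a rigid abelian braided category; its tensor product is
then exact. No finiteness or semisimplicity is assumed. An object is
{\bf transparent} if its double braiding with every object is the identity.

By duality, the double braiding of $X\ot Y$ corresponds to a morphism
$X^*\ot X\to Y\ot Y^*$. We denote its image by $M(X,Y)$, and write the morphism
as
\[
X^*\ot X\stackrel{p}{\longrightarrow}M(X,Y)
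\stackrel{i}{\longrightarrow}Y\ot Y^*
\]
with $p$ epic and $i$ monic. Put $M=M(X,Y)$, and let $\delta:X\to X\ot M$ and
$\mu:M\ot Y\to Y$ correspond to $p$ and $i$ by duality. Then
\begin{equation}\label{factor}
c_{Y,X}c_{X,Y}=(id_X\ot\mu)(\delta\ot id_Y).
\end{equation}
Let ${\cal M}_0$ be the class of all objects, and let ${\cal M}_{j+1}$ consist
of the $M(X,Y)$ with $X\in{\cal M}_j$ and $Y\in\C$.

\begin{lemma}\label{reduce}
Let $j\geq1$ and let $U=U_1\ot\dots\ot U_j$. Then $d_{j+1}$ acts trivially on
$X\ot Y\ot U$ if and only if $d_j$ acts trivially on $M(X,Y)\ot U$.
\end{lemma}
\begin{proof}
For $\varphi\in\End(M\ot U)$ define an endomorphism of $M\ot Y\ot U$ by
\begin{align*}
\tilde\varphi&=(c_{Y,M}\ot id_U)(id_Y\ot\varphi)(c_{Y,M}^{-1}\ot id_U)\\
&=(id_M\ot c_{Y,U}^{-1})(\varphi\ot id_Y)(id_M\ot c_{Y,U});
\end{align*}
the two expressions agree by naturality. Put
\[
\Lambda(\varphi)=(id_X\ot\mu\ot id_U)(id_X\ot\tilde\varphi)
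(\delta\ot id_{Y\ot U}).
\]
The additive map $\Lambda$ is injective. Indeed, suppose $\Lambda(\varphi)=0$.
Dualizing $X$ and using that $p$ is epic, we get
$(\mu\ot id_U)(id_M\ot c_{Y,U}^{-1})(\varphi\ot id_Y)=0$. Dualizing $Y$ turns
this into $(id_Y\ot c_{Y^*,U})(i\ot id_U)\varphi=0$. Since $i$ is monic,
$\varphi=0$.

For $0\le l\le j$ let $w_l(A)$ be the action of $w_l$ on $A\ot U$. We claim that
\[
w_l(M\ot Y)^{-1}\,(id_M\ot w_l(Y))=\tilde\varphi\quad
\mbox{for }\varphi=w_l(M)^{-1}.
\]
This is trivial for $l=0$. For $l=1$ it is the braid identity
$(\sigma_2\sigma_1^2\sigma_2)^{-1}\sigma_2^2=\sigma_1\sigma_2^{-2}\sigma_1^{-1}$.
The general case follows by conjugating with a pure braid on the strands of $U$.

Now $w_{l+1}=(w_l^+)^{-1}t_1w_l^+$. By (\ref{factor}), naturality and the claim,
$w_{l+1}$ acts on $X\ot Y\ot U$ as $\Lambda(w_l(M)^{-1})$. Take $l=j-1$ and
$l=j$, and use (\ref{dw}).
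\end{proof}

\begin{theorem}\label{rigid}
Let $\C$ be a rigid abelian braided category and $r\geq0$. The following are
equivalent:\\
(i) $\C$ is $r$-pseudosymmetric;\\
(ii) $\Pi(\C)$ is nilpotent of class at most $r$;\\
(iii) all objects of ${\cal M}_r$ are transparent.\\
Consequently the conclusions of Corollary \ref{dich} hold for $\C$.
\end{theorem}
\begin{proof}
Lemma \ref{reduce}, applied $r$ times, shows that (i) and (iii) are equivalent,
and (ii) clearly implies (i). Assume (iii).

Let $F$ be the kernel of the deletion of the first strand in $P_n$. It is
generated by conjugates of $t_1$ by braids on the other strands. By a theorem of
Falk and Randell \cite{fr}, $F\cap\gamma_jP_n=\gamma_jF$ for all $j$. Say that
$X$ has {\em level} $j$ if, for all $n$, the group $F\cap\gamma_{j+1}P_n$ acts
trivially whenever the first label is $X$. Transparent objects have level $0$.
By conjugation, if some strand is labelled by an object of level $j$, then two
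elements of $\gamma_{j+1}P_n$ that agree after deleting this strand act in the
same way.

Suppose that $M(X,Y)$ has level $j$ for all $Y$. We show that $X$ has level
$j+1$. Let $u\in\gamma_{j+1}P_n$ act on $X\ot Y\ot U$. Let
$u',u''\in\gamma_{j+1}P_{n+1}$ be obtained from $u$ by doubling the first,
respectively the second, strand. Both give $u$ when their second strand is
deleted, so they agree on $X\ot M(X,Y)\ot Y\ot U$. By (\ref{factor}) and
naturality,
\[
t_1u=(id\ot\mu\ot id)\,u'\,(\delta\ot id)
=(id\ot\mu\ot id)\,u''\,(\delta\ot id)=ut_1 .
\]
Conjugating by braids on the other strands, we see that $[\gamma_{j+1}P_n,F]$
acts trivially whenever the first label is $X$. This group contains
$\gamma_{j+2}F=F\cap\gamma_{j+2}P_n$, as required.

By induction, the objects of ${\cal M}_{r-j}$ have level $j$, so all objects
have level $r$. Thus the action of an element of $\gamma_{r+1}P_n$ is unchanged
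when its first strand is replaced by a straight one. Induction on $n$ gives
(ii).
\end{proof}

Let now $k$ be algebraically closed of characteristic zero and let $\C$ be a
fusion category. Following \cite{gn}, put $\C^{(0)}=\C$ and let $\C^{(j+1)}$ be
the fusion subcategory generated by the $X^*\ot X$ with $X\in\C^{(j)}$ simple.
The least $r$ for which $\C^{(r)}$ is trivial, if it exists, is the
{\bf nilpotency class} of $\C$. A braided fusion category is
{\bf nondegenerate} if its only simple transparent object is the unit.

\begin{corollary}\label{fusion}
Let $\C$ be a nondegenerate braided fusion category. If $\C$ is nilpotent of
class $r$, then so is $\Pi(\C)$. If $\C$ is not nilpotent, then $\Pi(\C)$
satisfies no nontrivial law. In particular, $\C$ is pseudosymmetric if and only
if it is pointed.
\end{corollary}
\begin{proof}
Let $X_\alpha$ run over the simple objects. The morphism
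$\bigoplus X_\alpha^*\ot X_\alpha\to\bigoplus X_\alpha\ot X_\alpha^*$ given by
the double braidings is the one induced by the Hopf pairing on the coend of
$\C$. It is invertible because $\C$ is nondegenerate (\cite{shimizu}, Theorem
1.1). Hence $M(X,Y)$ is a quotient of
$\bigoplus_{X_\alpha\subseteq X}X_\alpha^*\ot X_\alpha$, and is isomorphic to
this object for $Y=\bigoplus X_\alpha$. Since
$(A\ot B)^*\ot A\ot B\cong A^*\ot A\ot B^*\ot B$, it is enough in the definition
of $\C^{(j+1)}$ to use a family of simple objects generating $\C^{(j)}$. By
induction, ${\cal M}_j$ generates $\C^{(j)}$. Now apply Theorem \ref{rigid}.
\end{proof}

\section{Finite dimensional Hopf algebras and twisted doubles}

The {\bf Hopf centre} $HZ(A)$ of a Hopf algebra $A$ is its largest central Hopf
subalgebra \cite{andrus}. We write $N^+=N\cap\ker\eps$ for $N\subseteq A$, and
define $A^{[0]}=A$ and $A^{[j+1]}=A^{[j]}/A^{[j]}HZ(A^{[j]})^+$. In the
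semisimple case this is the central series of \cite{gn} and \cite{cw}. The
description of the Hopf centre by the adjoint action, used below, is known (cf.
\cite{ck}); we include the short argument.

\begin{proposition}\label{series}
Let $H$ be finite dimensional, over any field, and $D=D(H)$. Then (\ref{nil})
holds if and only if $D^{[r]}=k$.
\end{proposition}
\begin{proof}
Let $A$ be a finite dimensional Hopf algebra and $M$ a finite dimensional
module. Let $\partial M\subseteq\End_k(M)$ be the image of $A$, with the action
induced by $\tr$. Let ${\cal T}(M)$ consist of the subquotients of finite sums of
tensor powers of $M$. It equals $\Rep(Q)$ for a Hopf quotient $\pi:A\to Q$.

First take $M=\partial A$. We claim that $Q=A^{[1]}$. The Hopf centre acts
trivially on all tensor powers of $M$, so $HZ(A)^+\subseteq\ker\pi$. Conversely,
let $N=\{a:a_1\ot\pi(a_2)=a\ot1\}$. Then $\Delta(N)\subseteq A\ot N$, and
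$\ker\pi=AN^+$ by \cite{nz} and \cite{takeuchi}. For $a\in N$ we have
$ab=(a_2\tr b)a_1=ba$, so $N$ is central. It follows that $a_1\ot a_2\ot a_3$
commutes with all elements $b_1\ot b_2\ot b_3$, $1\ot b_1\ot b_2$ and
$1\ot1\ot b$, and these generate $A^{\ot3}$. So the subcoalgebra generated by
$a$ is central, and $N\subseteq HZ(A)$. This proves the claim.

Now let $M$, $M'$ be $D$-modules, and let $R^1\ot R^2$ be the $R$-matrix of $D$.
The braiding of $\End_k(M)$ with $M'$ gives a $D$-linear isomorphism
\[
\End_k(M\ot M')\to\End_k(M')\ot\End_k(M),\qquad
\varphi\ot\varphi'\mapsto R^2\varphi'\ot R^1\tr\varphi ,
\]
which maps $\partial(M\ot M')$ into $\partial M'\ot\partial M$. Also
$\partial(M\oplus M')$ embeds in $\partial M\oplus\partial M'$, and
$\partial M'$ is a quotient of $\partial M$ if $M'$ is a subquotient of $M$.
Hence ${\cal T}(\partial M)$ depends only on ${\cal T}(M)$. By the claim and
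induction, ${\cal T}(\partial^jD)=\Rep(D^{[j]})$, where $\partial^0D$ is the
regular module.

Finally, by induction on $j$, the annihilator of $\partial^jD$ consists of the
$a$ with $\langle a,a^1,\dots,a^j\rangle=0$ for all $a^1,\dots,a^j$. So
(\ref{nil}) says that $\ker\eps$ annihilates $\partial^rD$, that is,
$D^{[r]}=k$.
\end{proof}

From now on $k$ is algebraically closed of characteristic zero. We use two known
results. A fusion category of prime power Frobenius-Perron dimension is
nilpotent (\cite{eno}, Theorem 8.28). A nilpotent braided fusion category is a
tensor product of braided fusion categories whose Frobenius-Perron dimensions
are powers of distinct primes (\cite{dgno}, Theorem 1.1).

\begin{theorem}
Let $H$ be finite dimensional. Then $\Pi(\YD)$ satisfies a nontrivial law if and
only if $H$ is a tensor product of semisimple Hopf algebras of prime power
dimension.
\end{theorem}
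\begin{proof}
Put $D=D(H)$. Every Yetter-Drinfeld module is a union of finite dimensional
ones, so $\Pi(\YD)=\Pi(\Rep(D))$. If $H$ is semisimple, then $\Rep(D)$ is a
nondegenerate braided fusion category. If $H=\bigotimes H_p$ is as in the
statement, then $D=\bigotimes D(H_p)$, so $\Rep(D)$ is nilpotent and Corollary
\ref{fusion} applies.

Conversely, assume that a nontrivial law holds. By Theorem \ref{main} and
Proposition \ref{series}, $D$ is an iterated extension of commutative Hopf
algebras. These are semisimple in characteristic zero, hence so are $D$ and $H$.
By Corollary \ref{fusion}, $\Rep(D)$ is nilpotent. It is therefore the tensor
product of subcategories $\Rep(Q_p)$, for Hopf quotients $\pi_p:D\to Q_p$ with
$\dim Q_p$ a power of $p$. The algebra map $\pi:D\to\bigotimes Q_p$, given by the
iterated comultiplication and the $\pi_p$, is then injective.

For $p\neq q$, the image of the $R$-matrix in $Q_p\ot Q_q$ defines a morphism
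between Hopf algebras of coprime dimensions. By the Nichols-Zoeller theorem
\cite{nz} it equals $1\ot1$. Hence
$(\pi_p\ot\pi_q)\Delta=(\pi_p\ot\pi_q)\Delta^{cop}$, so $\pi$ is a Hopf algebra
map. It embeds $H$ in $\bigotimes\pi_p(H)$. By \cite{nz} again, $\dim\pi_p(H)$
is a power of $p$ dividing $\dim H$. So the embedding is an isomorphism.
\end{proof}

We end with the question from \cite{erw}. The category $\Rep(D^\omega(G))$ is
the centre of the category of $G$-graded vector spaces with associator $\omega$,
and it is nondegenerate.

\begin{theorem}
Let $G$ be a finite group, $\omega\in Z^3(G,k^*)$ and
$\C=\Rep(D^\omega(G))$.\\
(i) If $G$ is not nilpotent, then $\Pi(\C)$ satisfies no nontrivial law.\\
(ii) If $G$ has class $r$, then $\C$ is nilpotent of some class $m$ with
$r\le m\le2r$. For every $n>m$, the image of $P_n$ on the $n$-th tensor power of
the regular module has class exactly $m$.\\
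(iii) For every prime $p$ and all $1\le r\le m\le2r$, the value $m$ occurs for
some $p$-group $G$ of class $r$ and some $\omega$.
\end{theorem}
\begin{proof}
The objects supported at $1\in G$ form the subcategory $\Rep(G)$, which is
nilpotent of class $r$ exactly when $G$ is \cite{gn}. Together with Corollary
\ref{fusion}, this gives (i) and the inequality $m\geq r$. A simple object $X$
is supported on one conjugacy class. If this class lies in $\gamma_jG$, then
$X^*\ot X$ is supported on $\gamma_{j+1}G$. So
$\C^{(r)}\subseteq\Rep(G)$, and $\C^{(2r)}$ is trivial. The regular module
contains all simple modules, so the kernel of the action of $P_n$ on its $n$-th
tensor power is $K\cap P_n$. Corollaries \ref{fusion} and \ref{dich} complete
the proof of (ii).

For (iii), choose a finite $p$-group $U$ of class $m$. The normal subgroup
$A=\gamma_{r+1}U$ is abelian, since $m\le2r$. Let $\widehat A$ be its character
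group and $G=\widehat A\rtimes(U/A)$. By \cite{naidu} and the main theorem of
\cite{uribe}, there is an $\omega$ such that $\Rep(D^\omega(G))$ is braided
equivalent to $\Rep(D(kU))$. By Example \ref{groups}, the group $\Pi$ of this
category has class $m$. The $r$-th power of the augmentation ideal of
$\mathbb{Z}[U/A]$ annihilates $A$, because $\gamma_{2r+1}U=1$. Hence it also
annihilates $\widehat A$. As $U/A$ has class exactly $r$, so does $G$.
\end{proof}

\end{document}
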